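\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=25mm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\Cok}{Cok}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Max}{Max}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\add}{\mathsf{add}}
\DeclareMathOperator{\coh}{\mathsf{coh}}
\DeclareMathOperator{\per}{\mathsf{per}}
\DeclareMathOperator{\Mod}{\mathsf{Mod}}
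\DeclareMathOperator{\qgr}{\mathsf{qgr}}
\DeclareMathOperator{\QGr}{\mathsf{QGr}}
\renewcommand{\mod}{\operatorname{\mathsf{mod}}}
\newcommand{\Db}{\mathsf{D}^{\rm b}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\renewcommand{\L}{\Lambda}

\begin{document}
\title{Noetherian $t$-structures without generic flatness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how far $t$-structures over a commutative base are controlled by their fibers, as torsion classes of Noetherian algebras are in the work of Iyama and Kimura. Our main result answers the generic flatness problem of Abramovich and Polishchuk in the negative. We construct a smooth projective Calabi--Yau threefold and a bounded $t$-structure with Noetherian heart, such that the points whose skyscraper sheaves lie outside the heart form a Zariski dense countable union of curves. We give an example of the same kind over a finite dimensional algebra, and we prove that generic flatness does hold for the Noetherian hearts given by torsion classes of finite dimensional algebras. Finally, we show that the analogue for $t$-structures of the compatibility of Iyama and Kimura fails for a Noetherian algebra over $\bC[t]$.
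\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A torsion pair $(\cT,\cF)$ in an abelian category $\cA$ determines a bounded $t$-structure on $\Db(\cA)$ with heart $\cF[1]*\cT$ \cite{HRS}. The $t$-structures of this form are called \emph{intermediate}, and the study of torsion classes is the first case of the study of $t$-structures. Over a commutative base, one would like to understand both through their fibers.

For a Noetherian algebra $(R,\L)$, that is, a module-finite algebra $\L$ over a commutative Noetherian ring $R$, Iyama and Kimura \cite{IK} showed that a torsion class of $\mod\L$ is determined by the torsion classes it induces over the finite dimensional algebras $\L(\p)=\kappa(\p)\otimes_R\L$. The resulting family satisfies a condition, called \emph{compatibility}, for each inclusion of prime ideals. They asked when all compatible families arise in this way, and proved that they do in several cases \cite{IK,IK2,IK3}. For thick subcategories, a classification by fibers over Dynkin quivers is due to Antieau and Stevenson \cite{AS}.

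The theory of arbitrary $t$-structures in families goes back to Abramovich and Polishchuk \cite{AP}, see also \cite{P}. Let $X$ be a smooth projective variety and $\cH$ the heart of a bounded $t$-structure on $\Db(\coh X)$, and assume that $\cH$ is Noetherian. For each smooth quasi-projective variety $S$, they construct a heart $\cH_S$ in $\Db(\coh(X\times S))$. It has the \emph{open heart property}: if the derived fiber $E_s$ of an object $E$ belongs to $\cH$, then $E|_{X\times U}\in\cH_U$ for some open neighborhood $U$ of $s$ \cite[Proposition 3.3.2]{AP}. They posed the converse as the \emph{generic flatness problem} \cite[Problem 3.5.1]{AP}:
\begin{quote}
Given $E\in\cH_S$, is there a dense open subset of $S$ all of whose closed points $s$ satisfy $E_s\in\cH$?
\end{quote}
They proved that such points are always Zariski dense \cite[Proposition 3.5.3]{AP}. A positive answer is what one needs for the objects of $\cH$ to form an open substack of the algebraic stack of complexes \cite{Lieblich}, so the problem is a basic step in the construction of moduli spaces of Bridgeland semistable objects. It has been settled for many hearts coming from stability conditions, see \cite{Toda,PT,BLMNPS,HLR}. To our knowledge, the general problem has remained open.

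Our main result shows that the answer is negative, already for the family of points of a threefold.

\begin{thm}[Theorems \ref{thm-threefold} and \ref{thm-curves}, Corollary \ref{cor-AP}]\label{intro-threefold}
There exist a smooth complex projective threefold $X$ with trivial canonical bundle, pairwise disjoint curves $C_1,C_2,\dots$ in $X$ with Zariski dense union, and a bounded $t$-structure on $\Db(\coh X)$ with Noetherian heart $\cH$, such that for each closed point $x\in X$,
\[\cO_x\in\cH\iff x\notin\bigcup_{i\ge1}C_i.\]
In particular, the generic flatness problem has a negative answer.
\end{thm}

The same phenomenon occurs for modules over a Noetherian algebra of the form $R\otimes A$.

\begin{thm}[Theorem \ref{thm-algebra}]\label{intro-algebra}
There exist a finite dimensional $\bC$-algebra $A$ of finite global dimension, a bounded $t$-structure on $\Db(\mod A)$ with Noetherian heart $\cH$, a localization $R=\bC[s_1,s_2,f^{-1}]$, and an $(R\otimes A)$-module $E$ which is finitely generated projective over $R$, such that
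\[\{\m\in\Max R\mid E/\m E\notin\cH\}\]
is countable and Zariski dense.
\end{thm}

In contrast, this cannot happen for the hearts given by torsion classes.

\begin{thm}[Theorem \ref{thm-intermediate}]\label{intro-intermediate}
Let $A$ be a finite dimensional $\bC$-algebra, and let $(\cT,\cF)$ be a torsion pair in $\mod A$ such that $\cH=\cF[1]*\cT$ is Noetherian. Then membership in $\cT$ and membership in $\cF$ are open conditions in families of $A$-modules, and membership in $\cH$ is a constructible condition in families of perfect complexes.
\end{thm}

Finally we return to classification by fibers. The definition of compatibility in \cite{IK} carries over from torsion classes to preaisles of perfect complexes, see Definition \ref{dfn-compatible}. In this setting, conditions on pairs of prime ideals do not suffice even over a principal ideal domain.

\begin{thm}[Theorem \ref{thm-compatible}]\label{intro-compatible}
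There is a finite dimensional $\bC$-algebra $A$ with four simple modules such that, for $\L=\bC[t]\otimes A$, some compatible family of preaisles of the categories $\per\L(\p)$ does not come from a preaisle of $\per\L$.
\end{thm}

Theorems \ref{intro-threefold} and \ref{intro-algebra} follow from a single construction, Theorem \ref{thm-sparse}. We tilt a Noetherian heart at infinitely many rigid simple objects at once. If each object of the heart has low degree extensions with only finitely many of them, then the new heart is again Noetherian. A family of objects, on the other hand, can be affected at a dense set of parameters. The simple objects are supported on flopping curves in the first example. In the second, they are finite dimensional representations of $\mathfrak{sl}_2\times\mathfrak{sl}_2$.

\begin{rem}
The idea of modifying a category along an infinite set that meets every proper closed subset in a finite set comes from noncommutative algebraic geometry. Such sets appear in \cite{ASZ}, and Rogalski \cite{Rogalski} and Keeler, Rogalski and Stafford \cite{KRS} used them to construct Noetherian graded algebras for which generic flatness fails. The new point here is to obtain this behavior for a $t$-structure on the derived category of a smooth projective variety or of a finite dimensional algebra. Near each curve, our auxiliary heart in Subsection \ref{subsection-perverse} is a twist of Bridgeland's category of perverse coherent sheaves \cite{Bridgeland,VdB}. The argument over curves in Lemma \ref{lem-curve} is modeled on \cite{AP}.
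\end{rem}

Theorem \ref{intro-compatible} concerns preaisles, so it does not decide the question of \cite{IK} on torsion classes. Our results also leave the following open.

\begin{ques}
Does generic flatness hold for every Noetherian heart on a smooth projective surface? Does it hold for every Noetherian heart coming from a Bridgeland stability condition?
\end{ques}

\subsection{Notations and conventions}
We work over $\bC$, and $\otimes$ means $\otimes_\bC$. Modules are left modules, $\mod\L$ is the category of finitely generated $\L$-modules, and $\per\L$ is the category of perfect complexes. Subcategories are full and closed under isomorphisms. \emph{Almost all} means all but finitely many.

A \emph{heart} is the heart of a bounded $t$-structure on a Hom-finite triangulated category $\cD$. For subcategories $\cU,\cV$ of $\cD$, we write $\cU*\cV$ for the objects $E$ admitting a triangle $U\to E\to V\to U[1]$ with $U\in\cU$ and $V\in\cV$. For a set $\cS$ of objects of a heart $\cA$, we write $\add\cS$ for the summands of finite direct sums of objects of $\cS$, and $\cS^\perp=\{E\in\cA\mid\Hom(\cS,E)=0\}$.

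If $(\cT,\cF)$ is a torsion pair in a heart $\cA$, then $\cF[1]*\cT$ is a heart \cite{HRS}. It consists of the objects $E$ with $H^{-1}(E)\in\cF$, $H^0(E)\in\cT$ and no other cohomology with respect to $\cA$.

\section{Noetherian hearts and tilting}

\subsection{Tilting at a torsion pair}
Arguments of the following type are standard in the theory of stability conditions. We give a proof since we have no central charge at our disposal.

\begin{prop}\label{prop-noetherian}
Let $(\cT,\cF)$ be a torsion pair in a Noetherian heart $\cA$. Then the following conditions are equivalent.
\begin{enumerate}[\rm(i)]
\item The heart $\cF[1]*\cT$ is Noetherian.
\item There is no infinite chain $F_0\subsetneq F_1\subsetneq\cdots$ in $\cF$ with $F_n/F_0\in\cT$ for all $n$.
\end{enumerate}
\end{prop}
\begin{proof}
(i)$\Rightarrow$(ii) For such a chain, the objects $F_n/F_0$ form a strictly increasing chain of subobjects of $F_0[1]$ in $\cF[1]*\cT$.

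(ii)$\Rightarrow$(i) Let $E_0\to E_1\to\cdots$ be epimorphisms in $\cF[1]*\cT$. The maps $H^0(E_n)\to H^0(E_{n+1})$ are epimorphisms in $\cA$. After removing finitely many terms, we may assume that they are isomorphisms. Put $F_n=H^{-1}(E_n)$. If $K_n$ is the kernel of $E_0\to E_n$, then the long exact sequence of cohomology gives
\begin{equation}\label{eq-cok}
\Cok(F_0\to F_n)\simeq H^0(K_n)\in\cT.
\end{equation}
For fixed $m$, the kernels of $F_m\to F_n$ stabilize to a subobject $N_m$. The quotient $\overline F_m=F_m/N_m$ embeds in $F_n$ for large $n$, so it belongs to $\cF$. We obtain a chain $\overline F_0\subseteq\overline F_1\subseteq\cdots$ with $\overline F_n/\overline F_0\in\cT$ by \eqref{eq-cok}. By (ii), there is $m$ with $\overline F_n=\overline F_m$ for all $n\ge m$.

For large $n$, the image $F'$ of $F_m\to F_n$ maps isomorphically onto $\overline F_n$. Hence $F_n=F'\oplus N_n$. The object $N_n\simeq F_n/F'$ belongs to $\cF$, and to $\cT$ by \eqref{eq-cok}, so it is zero. Thus $F_n\to F_{n+1}$, and therefore $E_n\to E_{n+1}$, is an isomorphism for large $n$.
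\end{proof}

\subsection{Sparse sets of simple objects}

\begin{dfn}
Let $\cS=\{S_i\}_{i\in I}$ be a set of pairwise non-isomorphic simple objects of a heart $\cA$, and let $m$ be an integer.
\begin{enumerate}[\rm(1)]
\item We call $\cS$ \emph{rigid} if $\Hom(S_i,S_{i'}[1])=0$ for all $i,i'\in I$.
\item We call $\cS$ \emph{$m$-sparse} if for each $E\in\cA$, almost all $i$ satisfy $\Hom(S_i,E[j])=0$ for all $j\le m$.
\end{enumerate}
\end{dfn}

The hearts in our counterexamples are produced by the following result.

\begin{thm}\label{thm-sparse}
Let $\cA$ be a Noetherian heart in $\cD$ and $\cS$ a rigid $m$-sparse set of simple objects of $\cA$, where $m\ge1$. Then there is a Noetherian heart $\cH$ in $\cD$ such that for each $E\in\cA$,
\[E\in\cH\iff\Hom(S_i,E[j])=0\ \text{ for all $i\in I$ and all $j<m$.}\]
\end{thm}

We obtain $\cH$ by applying the next lemma $m$ times.

\begin{lem}\label{lem-one-tilt}
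In the setting of Theorem \ref{thm-sparse}, $\cA'=\cS^\perp*(\add\cS)[-1]$ is a Noetherian heart, and $\cS[-1]$ is a rigid $(m-1)$-sparse set of simple objects of $\cA'$.
\end{lem}
\begin{proof}
By rigidity, $\add\cS$ is a Serre subcategory. Since $\cA$ is Noetherian, $(\add\cS,\cS^\perp)$ is a torsion pair, and $\cA'$ is a shift of its tilt. Let $F_0\subseteq F$ be objects of $\cS^\perp$ with $F/F_0\in\add\cS$. Then $\Hom(S_i,F/F_0)$ embeds in $\Hom(S_i,F_0[1])$. So the length of $F/F_0$ is at most $\sum_i\dim\Hom(S_i,F_0[1])$, which is finite as $m\ge1$. By Proposition \ref{prop-noetherian}, $\cA'$ is Noetherian.

Let $0\to Y\to S_i[-1]\to Z\to0$ be exact in $\cA'$. Taking cohomology with respect to $\cA$, we get $H^0(Y)=0$ and an exact sequence $0\to H^0(Z)\to H^1(Y)\to S_i$. The object $H^0(Z)\in\cS^\perp$ is a subobject of $H^1(Y)\in\add\cS$, so it is zero. Hence $Y[1]$ is a subobject of $S_i$ in $\cA$. This shows that $S_i[-1]$ is simple.

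Rigidity is unaffected by the shift. Each object of $\cA'$ is an extension of $T[-1]$ by $F$ with $T,F\in\cA$. For almost all $i$ and all $j\le m-1$, both
\[\Hom(S_i[-1],F[j])=\Hom(S_i,F[j+1])\quad\text{and}\quad\Hom(S_i[-1],T[j-1])=\Hom(S_i,T[j])\]
vanish. Thus $\cS[-1]$ is $(m-1)$-sparse.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-sparse}]
By Lemma \ref{lem-one-tilt}, we have Noetherian hearts $\cA=\cA_0,\cA_1,\dots,\cA_m$ such that $\cA_l$ contains $\cS[-l]$, and $\cA_{l+1}$ contains each $E\in\cA_l$ with $\Hom(\cS[-l],E)=0$. Put $\cH=\cA_m$. The implication $\Leftarrow$ follows by induction on $l$. Conversely, if $E\in\cH$ and $j<m$, then $\Hom(S_i,E[j])=\Hom(S_i[-m],E[j-m])=0$, since both $S_i[-m]$ and $E$ belong to $\cH$.
\end{proof}

\section{A Calabi--Yau threefold}

In this section we prove Theorem \ref{intro-threefold}. Consider the following condition on a sequence $C_1,C_2,\dots$ of curves in a smooth projective threefold $X$.
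\begin{enumerate}[\rm(C)]
\item The $C_i$ are pairwise disjoint smooth rational curves with normal bundle $\cO(-1)^{\oplus2}$, and each closed subset of $X$ of dimension at most one meets only finitely many of them.
\end{enumerate}
Under (C), a closed subset $D\subsetneq X$ contains only finitely many $C_i$, since a general hyperplane section of $D$ meets every curve in $D$. In particular, $\bigcup_iC_i$ is Zariski dense.

\begin{thm}\label{thm-threefold}
Assume {\rm(C)}. Then there is a Noetherian heart $\cH$ in $\Db(\coh X)$ such that a closed point $x$ satisfies $\cO_x\in\cH$ if and only if $x\notin\bigcup_iC_i$.
\end{thm}

\begin{thm}\label{thm-curves}
There is a smooth projective threefold with trivial canonical bundle containing a sequence of curves which satisfies {\rm(C)}.
\end{thm}

These two results solve the problem of Abramovich and Polishchuk.

\begin{cor}\label{cor-AP}
Let $X$ and $\cH$ be as above. There are a smooth variety $U$ and $E\in\cH_U$ such that the closed points $s$ with $E_s\notin\cH$ are Zariski dense in $U$.
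\end{cor}
\begin{proof}
The derived fibers of the structure sheaf $\cO_\Delta$ of the diagonal of $X\times X$ are the sheaves $\cO_x$. Choose $x\notin\bigcup_iC_i$. By the open heart property, $E=\cO_\Delta|_{X\times U}$ belongs to $\cH_U$ for some open neighborhood $U$ of $x$. The assertion follows since $\bigcup_iC_i$ is dense.
\end{proof}

\subsection{Perverse sheaves along infinitely many curves}\label{subsection-perverse}
We assume (C) and prove Theorem \ref{thm-threefold}. Fix an ample divisor $H$, and put
\[a_i=i\,(H\cdot C_i),\qquad S_i=\cO_{C_i}(1-a_i).\]
Let $\cF\subseteq\coh X$ be the extension closure of the sheaves $\cO_{C_i}(b)$ with $i\ge1$ and $b\le-a_i$. It is closed under subsheaves. Let
\[\cT=\{G\in\coh X\mid\Hom(G,\cO_{C_i}(-a_i))=0\text{ for all }i\},\]
so that $\Hom(\cT,\cF)=0$. We write $I_i$ for the ideal sheaf of $C_i$. By the assumption on the normal bundle,
\begin{equation}\label{eq-conormal}
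I_i^l/I_i^{l+1}\simeq\cO_{C_i}(l)^{\oplus(l+1)}\quad(l\ge0).
\end{equation}

We call a coherent sheaf $G$ \emph{small} if it is supported on finitely many of the curves. It then decomposes as $G=\bigoplus_iG_i$ with $G_i$ supported on $C_i$. Let $\mu_i(G)$ be the length of $G$ at the generic point of $C_i$, and let
\[d(G)=\chi(G)+\sum_i(a_i-1)\mu_i(G).\]
This function is additive, and $d(\cO_{C_i}(b))=b+a_i$.

\begin{lem}\label{lem-torsion-pair}
The following statements hold.
\begin{enumerate}[\rm(a)]
\item $(\cT,\cF)$ is a torsion pair in $\coh X$.
\item We have $d(F)\le0$ for $F\in\cF$, and $d(G)>0$ for each non-zero small $G\in\cT$.
\item The heart $\cP=\cF[1]*\cT$ is Noetherian.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Let $G\in\coh X$, and choose a surjection $\cO_X(-nH)^{\oplus r}\to G$. We first bound $\sum_i\mu_i(Q)$ for the quotients $Q\in\cF$ of $G$. Assume $I_i^lQ_i\ne0$. This sheaf belongs to $\cF$, so it has a quotient $\cO_{C_i}(b)$ with $b\le-a_i$. That quotient factors through $I_i^lQ_i/I_i^{l+1}Q_i$, which by \eqref{eq-conormal} is a quotient of a direct sum of copies of $\cO_{C_i}(l-nH\cdot C_i)$. Therefore
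\[l\le(n-i)\,H\cdot C_i.\]
Thus $Q_i=0$ for $i>n$, and for $i\le n$ the sheaf $Q_i$ is a quotient of $G/I_i^{l_i}G$ with $l_i$ independent of $Q$. This gives the bound.

Now choose $G'\subseteq G$ with $G/G'\in\cF$ and $\sum_i\mu_i(G/G')$ maximal. If there were a non-zero map $G'\to\cO_{C_i}(-a_i)$, its kernel would contradict maximality. Hence $G'\in\cT$.

(b) The first assertion is clear. For the second, we may assume that $G$ is supported on one curve $C_i$. The non-zero sheaf $G/I_iG$ on $C_i$ belongs to $\cT$, so it is a direct sum of a torsion sheaf and line bundles of degree greater than $-a_i$. By \eqref{eq-conormal}, the same holds for each $I_i^lG/I_i^{l+1}G$. Summing $d$ over these subquotients gives $d(G)>0$.

(c) Let $F_0\subsetneq F_1\subsetneq\cdots$ be a chain in $\cF$ with $F_n/F_0\in\cT$. Each $F_{n+1}/F_n$ is a non-zero small sheaf in $\cT$. By (b), the integers $d(F_n)\le0$ are strictly increasing, so the chain is finite. Now apply Proposition \ref{prop-noetherian}.
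\end{proof}

\begin{lem}\label{lem-simples}
The sheaves $S_i$ form a rigid $1$-sparse set of simple objects of $\cP$.
\end{lem}
\begin{proof}
We divide the proof into three steps.

(i) For $C=C_i$ with normal bundle $N$, the local-to-global spectral sequence gives an exact sequence
\[0\to H^1(\cO_C(c))\to\Ext^1_X(\cO_C(b),\cO_C(b+c))\to H^0(N(c)).\]
Both ends vanish for $c=0,-1$. Since the curves are disjoint, for all $i,j$ we obtain
\begin{equation}\label{eq-ext}
\Ext^1_X(S_i,S_j)=0=\Ext^1_X(S_i,\cO_{C_j}(-a_j)).
\end{equation}
In particular, the set is rigid.

(ii) We show that $S_i\in\cT$ is simple in $\cP$. Let $0\to K\to S_i\to Q\to0$ be exact in $\cP$ with $K\ne0$. Then $K\in\cT$, and we have an exact sequence of small sheaves
\[0\to H^{-1}(Q)\to K\to S_i\to H^0(Q)\to0.\]
Thus $1=d(K)+d(H^0(Q))-d(H^{-1}(Q))$. By Lemma \ref{lem-torsion-pair}(b), this forces $H^0(Q)=0$ and $d(H^{-1}(Q))=0$. So $H^{-1}(Q)$ is an iterated extension of sheaves $\cO_{C_j}(-a_j)$, and the sequence splits by \eqref{eq-ext}. Then $H^{-1}(Q)\in\cT\cap\cF=0$, and $Q=0$.

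(iii) We show sparseness. For $E\in\cP$, the sheaf $H^{-1}(E)$ is small, so its support misses almost all $C_i$. It remains to show that each $G\in\coh X$ satisfies $\Ext^j_X(S_i,G)=0$ for $j\le1$ and almost all $i$.

The support of $\mathcal{E}xt^j(G,\cO_X)$ has codimension at least $j$. Hence $G$ is locally free outside a closed subset $D\subsetneq X$, and it has projective dimension at most one outside a closed subset $\Gamma$ of dimension at most one. By (C), almost all $i$ satisfy $C_i\not\subseteq D$ and $C_i\cap\Gamma=\emptyset$. For these $i$, the Auslander--Buchsbaum formula shows that $G$ has depth at least two at every point of $C_i$, including the generic point. (The zero module has infinite depth.) Therefore $\mathcal{E}xt^j(S_i,G)=0$ for $j\le1$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-threefold}]
Apply Theorem \ref{thm-sparse} to $\cP$ and $\{S_i\}$ with $m=1$. Each $\cO_x$ belongs to $\cT\subseteq\cP$. It belongs to the resulting heart $\cH$ if and only if $\Hom(S_i,\cO_x)=0$ for all $i$, that is, if and only if $x$ lies on none of the curves.
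\end{proof}

\subsection{Construction of the curves}
We prove Theorem \ref{thm-curves} using a fiber product of rational elliptic surfaces, as in \cite{Schoen}.

Choose $p_1,\dots,p_8\in\bP^2$ whose sixteen affine coordinates are algebraically independent over $\mathbb{Q}$. Let $k\subset\bC$ be the algebraic closure of the field they generate, which is countable. The cubics through these points form a pencil with a ninth base point $p_9$. Blowing up the nine points gives an elliptic surface $Y\to\bP^1$ defined over $k$. No three of $p_1,\dots,p_8$ lie on a line and no six lie on a conic, so all fibers $Y_t$ are integral.

We take the exceptional curve over $p_9$ as the zero section. Then the smooth locus of $Y_t$ is identified with $\Pic^0(Y_t)$. Let $G$ be the group of sections generated by the exceptional curves. Its elements are defined over $k$, and they have self-intersection $-1$ by adjunction.

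\begin{lem}\label{lem-avoid}
Given finitely many points and finitely many irreducible curves of $Y$, there is a section in $G$ which contains none of the points and is none of the curves.
\end{lem}
\begin{proof}
We claim that the homomorphism $G\to\Pic^0(Y_t)$ has infinite image for every $t\in\bP^1(\bC)$. Otherwise there is $n>0$ with $np_i\sim np_9$ on the plane cubic $Y_t$ for all $i$. We also have $p_1+\dots+p_9\sim3h$, where $h$ is the class of a line. Hence $9np_i\sim3nh$ for all $i$.

Only finitely many smooth points $p$ of $Y_t$ satisfy $9np\sim3nh$. So these points are algebraic over the field generated by the ratios of the ten coefficients of $Y_t$. That field has transcendence degree at most nine, which contradicts the choice of $p_1,\dots,p_8$.

By the claim, the sections in $G$ through a given point form either the empty set or a coset of a subgroup of infinite index. A single section is also such a coset, since $G$ is infinite. By Neumann's lemma \cite{Neumann}, a group is not a finite union of cosets of subgroups of infinite index.
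\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-curves}]
Let $Y'\to\bP^1$ be the composite of $Y\to\bP^1$ with an automorphism of $\bP^1$ defined over $k$, chosen so that the singular fibers of $Y$ and $Y'$ lie over disjoint sets. Then $X=Y\times_{\bP^1}Y'$ is a smooth projective threefold with trivial canonical bundle \cite{Schoen}. Let $\pi$ and $\pi'$ be the projections to $Y$ and $Y'$. Two sections $\sigma,\sigma'\in G$ give a section $C_{\sigma,\sigma'}$ of $X\to\bP^1$. Its normal bundle is the direct sum of those of $\sigma$ and $\sigma'$, hence is $\cO(-1)^{\oplus2}$.

(i) We show that each closed subset $\Gamma\subset X$ of dimension at most one is disjoint from some $C_{\sigma,\sigma'}$. By Lemma \ref{lem-avoid}, choose $\sigma$ which is not a component of $\pi(\Gamma)$, and which misses the images of the components of $\Gamma$ that $\pi$ maps to points. Then $\Gamma\cap\pi^{-1}(\sigma)$ is finite. By Lemma \ref{lem-avoid} again, choose $\sigma'$ missing the image of this finite set under $\pi'$.

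(ii) Enumerate the closed subsets of $X$ of dimension at most one defined over $k$ as $\Gamma_1,\Gamma_2,\dots$. Using (i), choose inductively curves $C_i$ of the form $C_{\sigma,\sigma'}$ such that $C_i$ is disjoint from
\[\Gamma_1\cup\dots\cup\Gamma_i\cup C_1\cup\dots\cup C_{i-1}.\]
Then each $\Gamma_j$ meets only finitely many $C_i$.

(iii) Let $\Gamma\subset X$ be any closed subset of dimension at most one. It comes from a closed subscheme of $X_k\times_k\Spec R$ for a finitely generated $k$-subalgebra $R\subset\bC$. After localizing $R$, we may assume that all fibers have dimension at most one. For each $i$, the points of $\Spec R$ whose fiber meets $C_i$ form a closed subset, by properness. If $\Gamma$ meets $C_i$, then this subset contains the generic point, so it is all of $\Spec R$. Hence the fiber over any $k$-point meets every $C_i$ that $\Gamma$ meets. By (ii), there are only finitely many such $i$. Thus (C) holds.
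\end{proof}

\section{Finite dimensional algebras}

\subsection{Preliminaries}\label{subsection-lie}
Let $\g$ be a semisimple Lie algebra of dimension $N$. Let $U$ be its enveloping algebra, with the standard filtration, and let
\[B=\bigoplus_{n\ge0}U_{\le n}z^n\subset U[z]\]
be the Rees algebra. It is a Noetherian Artin--Schelter regular algebra whose global dimension and Gorenstein parameter are both $N+1$ \cite{LV}. We denote by $\QGr B$ the quotient of the category of graded $B$-modules by the unions of finite dimensional modules. The subcategory $\qgr B$ of Noetherian objects is Hom-finite \cite{AZ}.

The object $T=\bigoplus_{i=0}^NB(-i)$ is tilting in $\qgr B$, and we have an equivalence
\[\Theta=\RHom(T,-):\Db(\qgr B)\xrightarrow{\ \sim\ }\Db(\mod A_\g),\]
where $A_\g=\End(T)^{\rm op}$ is the triangular matrix algebra with entries $B_{i-j}$ for $0\le j\le i\le N$ \cite[Theorem 4.14]{MM}. The algebra $A_\g$ has $N+1$ simple modules and finite global dimension. For $l\ge0$, the complex $\Theta(B(l))$ is the module $\bigoplus_{i=0}^NB_{l+i}$ \cite[Theorem 8.1]{AZ}.

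We have an exact functor
\[\rho:\QGr B\to\Mod U,\qquad M\mapsto M[z^{-1}]_0\simeq M/(z-1)M.\]
It has an exact fully faithful right adjoint $\iota$ given by $\iota V=V[z,z^{-1}]$. The functor $\rho$ is invariant under the degree shift. Every finitely generated $U$-module is the image of an object of $\qgr B$, namely the Rees module of a good filtration.

\begin{lem}\label{lem-excision}
Let $V$ be a finite dimensional simple $U$-module.
\begin{enumerate}[\rm(a)]
\item $\iota V$ is a simple object of $\qgr B$, and $\Theta(\iota V)$ is a module.
\item For $G\in\qgr B$ and $j\in\bZ$, we have $\Ext^j(\iota V,G)\simeq\Ext^j_U(V,\rho G)$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) The object $\iota V$ is represented by the finitely generated module $V[z]$. A graded submodule of $V[z]$ is an increasing sequence of subspaces $W_n\subseteq V$ with $\g W_n\subseteq W_{n+1}$. It stabilizes to $0$ or to $V$, so $\iota V$ is simple. By adjunction, $\RHom(T,\iota V)=\RHom_U(U^{\oplus(N+1)},V)$ is concentrated in degree zero.

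(b) The object $\iota\rho G$ is the direct limit of $G\xrightarrow{z}G(1)\xrightarrow{z}\cdots$. Multiplication by the central element $z$ is a natural transformation from the identity to the degree shift, and it is invertible on $\iota V$. Hence these maps induce isomorphisms on $\Ext^j(\iota V,-)$. This functor commutes with direct limits, since $\iota V$ is a Noetherian object of a locally Noetherian category. Thus
\[\Ext^j(\iota V,G)\simeq\Ext^j(\iota V,\iota\rho G)\simeq\Ext^j_U(V,\rho G).\qedhere\]
\end{proof}

By Lemma \ref{lem-excision} and Weyl's theorem, any set of pairwise non-isomorphic finite dimensional simple $U$-modules gives a rigid set of simple objects of $\qgr B$. The next lemma turns families of graded $B$-modules into families of $A_\g$-modules.

\begin{lem}\label{lem-family}
Let $R$ be a regular finitely generated $\bC$-algebra, and let $M$ be a finitely generated graded $(R\otimes B)$-module which is flat over $R$. Then for $d\gg0$, the $(R\otimes A_\g)$-module $E=\bigoplus_{i=0}^NM_{d+i}$ is finitely generated projective over $R$, and
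\[E/IE\simeq\Theta\big((M/IM)(d)\big)\]
holds for every ideal $I\subset R$ of finite codimension.
\end{lem}
\begin{proof}
Each $M_n$ is finitely generated and flat over $R$. The ring $R\otimes B$ is Noetherian of finite global dimension. So $M$ has a finite resolution by finite direct sums of modules $P\otimes B(-a)$, where $P$ is a finitely generated projective $R$-module. Take $d$ at least as large as all the integers $a$ that occur. By flatness, the resolution stays exact modulo $I$. After the shift by $d$, its terms are finite direct sums of modules $B(l)$ with $l\ge0$. On these, $\Theta$ is given by taking the parts of degree $0,\dots,N$, and the assertion follows.
\end{proof}

We write $L(n)$ for the simple $\mathfrak{sl}_2$-module of highest weight $n\ge0$. We normalize the Casimir element so that it acts on $L(n)$ by $n(n+2)$.

\subsection{Failure of generic flatness}
In this subsection let $\g=\mathfrak{sl}_2\times\mathfrak{sl}_2$ and $A=A_\g$.

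\begin{thm}\label{thm-algebra}
There exist a Noetherian heart $\cH$ in $\Db(\mod A)$, a ring $R=\bC[s_1,s_2,f^{-1}]$ with $f\ne0$, and an $(R\otimes A)$-module $E$ which is finitely generated projective over $R$, such that $\{\m\in\Max R\mid E/\m E\notin\cH\}$ is countable and Zariski dense.
\end{thm}

Let $c_1,c_2\in U$ be the Casimir elements of the two factors. We regard $U$ as an algebra over $Z=\bC[s_1,s_2]$ via $s_l\mapsto c_l$. For $i\ge1$, let
\[V_i=L(i)\otimes L(2^i),\]
and let $\m_i\in\Max Z$ be the annihilator of $V_i$ in $Z$. It corresponds to the point $(i(i+2),\,2^i(2^i+2))$. Comparing polynomial and exponential growth, we see that
\begin{equation}\label{eq-critical}
\text{each non-zero }f\in Z\text{ belongs to only finitely many }\m_i.
\end{equation}

We will use the following form of generic freeness. Let $\Gamma$ be a $Z$-algebra with an ascending filtration whose associated graded algebra is commutative and finitely generated over $Z$. Then every finitely generated $\Gamma$-module becomes free over $Z[f^{-1}]$ after inverting some non-zero $f\in Z$. This follows by applying Grothendieck's generic freeness lemma to the associated graded module of a good filtration. It applies to $\Gamma=U$ and to $\Gamma=Z\otimes B$, filtered by the degree in $\g$.

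\begin{lem}\label{lem-koszul}
Let $F\in\mod U$. Then for almost all $i$, the following equivalence holds for every $j\in\bZ$:
\[\Ext^j_U(V_i,F/\m_iF)=0\iff\Ext^l_U(V_i,F)=0\ \text{ for }l=j,j+1,j+2.\]
In particular, $\Hom_U(V_i,F)=0=\Ext^1_U(V_i,F)$ for almost all $i$.
\end{lem}
\begin{proof}
Choose $f\ne0$ such that $F[f^{-1}]$ is free over $Z[f^{-1}]$. By \eqref{eq-critical}, almost all $i$ satisfy $f\notin\m_i$. For these $i$, replacing $F$ by $F[f^{-1}]$ changes neither $F/\m_iF$ nor $\Ext_U^*(V_i,F)$. After this replacement, two generators $x_1,x_2$ of $\m_i$ act injectively on $F$ and on $F/x_1F$ respectively.

If a central element $x$ annihilates $V_i$ and acts injectively on a module $F'$, then we have exact sequences
\[0\to\Ext^j_U(V_i,F')\to\Ext^j_U(V_i,F'/xF')\to\Ext^{j+1}_U(V_i,F')\to0\qquad(j\in\bZ).\]
Applying this twice gives the equivalence. The last assertion is the case $j=-1$.
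\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-algebra}]
Let $\cS=\{\iota V_i\}_{i\ge1}$, a rigid set of simple objects of $\qgr B$. It is $1$-sparse by Lemmas \ref{lem-excision} and \ref{lem-koszul}. It is not $6$-sparse, because $\Ext^6_U(V_i,U)\simeq V_i^*\ne0$ by Poincar\'e duality for $\g$. Let $m$ be the largest integer such that $\cS$ is $m$-sparse.

By Theorem \ref{thm-sparse} and Lemma \ref{lem-excision}, there is a Noetherian heart $\cH$ in $\Db(\mod A)$ such that for $G\in\qgr B$,
\begin{equation}\label{eq-membership}
\Theta(G)\in\cH\iff\Ext^j_U(V_i,\rho G)=0\ \text{ for all $i$ and all $j<m$.}
\end{equation}
By the maximality of $m$, there is $F\in\mod U$ with $\Ext^{m+1}_U(V_i,F)\ne0$ for infinitely many $i$. Lemma \ref{lem-koszul} then gives
\begin{equation}\label{eq-jump}
\Ext^{m-1}_U(V_i,F/\m_iF)\ne0\quad\text{for infinitely many }i.
\end{equation}

We now put the modules $F/\m F$ into a family. Take a finitely generated graded $B$-module $\widetilde F$ with $\rho\widetilde F=F$. The elements $c_lz^2$ are central in $B$, so
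\[M=(Z\otimes\widetilde F)\big/(c_1z^2-s_1z^2,\ c_2z^2-s_2z^2)(Z\otimes\widetilde F)\]
is a finitely generated graded $(Z\otimes B)$-module, where $s_l$ acts on the factor $Z$ and $c_lz^2$ acts on $\widetilde F$. It satisfies $\rho(M/\m M)\simeq F/\m F$ for each $\m\in\Max Z$. Choose $f\ne0$ such that $M[f^{-1}]$ is free over $R=Z[f^{-1}]$, and let $E$ be the module given by Lemma \ref{lem-family}.

For each $\m\in\Max R$, we have $E/\m E\simeq\Theta(G)$ for an object $G$ with $\rho G\simeq F/\m F$. If $\m$ is none of the $\m_i$, then $\Ext^*_U(V_i,F/\m F)=0$ for all $i$, because the central characters differ. So $E/\m E\in\cH$ by \eqref{eq-membership}. On the other hand, \eqref{eq-membership} and \eqref{eq-jump} show that $E/\m_iE\notin\cH$ for infinitely many $i$ with $f\notin\m_i$. By \eqref{eq-critical}, every infinite set of the points $\m_i$ is Zariski dense.
\end{proof}

\subsection{Intermediate $t$-structures}
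In this subsection, $A$ is an arbitrary finite dimensional algebra, and $(\cT,\cF)$ is a torsion pair in $\mod A$ such that $\cH=\cF[1]*\cT$ is Noetherian.

\begin{thm}\label{thm-intermediate}
Let $R$ be a finitely generated commutative $\bC$-algebra.
\begin{enumerate}[\rm(a)]
\item Let $E$ be an $(R\otimes A)$-module which is finitely generated projective over $R$. Then the sets $\{\m\mid E/\m E\in\cT\}$ and $\{\m\mid E/\m E\in\cF\}$ are open in $\Max R$.
\item For $P\in\per(R\otimes A)$, the set $\{\m\mid(R/\m)\otimes^{\mathbf L}_RP\in\cH\}$ is constructible in $\Max R$.
\end{enumerate}
\end{thm}

We first treat families over a curve. For an $A$-module $M$, possibly of infinite dimension, let $tM$ be the sum of its submodules belonging to $\cT$. For a vector bundle $\cM$, we denote by $\cM_x$ its fiber at a point $x$.

\begin{lem}\label{lem-curve}
Let $C$ be a smooth projective curve, and $\cM$ a vector bundle on $C$ with an action of $A$. If one fiber $\cM_x$ belongs to $\cT$ (respectively, $\cF$), then so do almost all fibers.
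\end{lem}
\begin{proof}
Choose $n_0$ with $H^1(\cM(n_0x))=0$, and put $M_n=H^0(\cM(nx))$ for $n\ge n_0$. Then $M_{n+1}/M_n\simeq\cM_x$. The union $M=\bigcup_nM_n$ is a torsionfree module over the Dedekind domain $O=\cO(C\setminus\{x\})$. The submodule $tM=\bigcup_ntM_n$ is preserved by $\End_A(M)$, hence by $O$.

Assume $\cM_x\in\cT$, and put $F_n=M_n/tM_n$. The cokernel of $F_n\to F_{n+1}$ belongs to $\cT$, so $F_n[1]\to F_{n+1}[1]$ is an epimorphism in $\cH$. These maps are isomorphisms for large $n$, as $\cH$ is Noetherian. Hence the $O$-module $M/tM=\varinjlim F_n$ is finite dimensional. For $y\ne x$ outside its support, $tM\to\cM_y$ is surjective, and so $\cM_y\in\cT$.

Assume $\cM_x\in\cF$. Then $tM_n=tM_{n+1}$ for all $n$. So $tM$ is a finite dimensional $O$-submodule of $M$, hence is zero. By clearing denominators, every finite dimensional $A$-module of rational sections of $\cM$ belongs to $\cF$.

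Suppose that $t\cM_{y_l}\ne0$ for distinct points $y_1,y_2,\dots$. Let $\cM^j$ be the subsheaf of $\cM(n_0x+y_1+\dots+y_j)$ containing $\cM(n_0x)$ whose quotient by $\cM(n_0x)$ is $\bigoplus_{l\le j}t\cM_{y_l}$. Then the modules $H^0(\cM^j)$ form a strictly increasing chain in $\cF$, and
\[H^0(\cM^j)/M_{n_0}\simeq\bigoplus_{l\le j}t\cM_{y_l}\in\cT.\]
This contradicts Proposition \ref{prop-noetherian}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-intermediate}]
(a) Write $E_y$ for the fiber at $y\in\Max R$, and let $Y=\{y\mid E_y\notin\cT\}$. Suppose that $Y$ is not closed. Then some irreducible component $Y'$ of $\overline Y$ contains a point $y_0$ with $E_{y_0}\in\cT$.

The pairs $(y,Q)$, with $y\in Y'$ and $Q$ a non-zero quotient module of $E_y$, are the closed points of a scheme which is projective over $Y'$. The pairs with $Q\in\cF$ map onto the dense subset $Y\cap Y'$. Hence some irreducible component $W$ of the closure of the set of these pairs maps onto $Y'$. So $W$ contains a point $w_1$ with $Q\in\cF$, and a point $w_0$ over $y_0$. These points are distinct, and we join them by an irreducible curve in $W$.

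On the normalization of this curve, we have families $E$ and $Q$ of $A$-modules. They extend to vector bundles with an $A$-action on the smooth compactification, since any lattice generates an $A$-stable lattice. By Lemma \ref{lem-curve}, at almost all points of the curve, the fiber of $E$ belongs to $\cT$ and its non-zero quotient $Q$ belongs to $\cF$. This is a contradiction. The proof for $\cF$ is the same, using non-zero submodules in $\cT$ in place of quotients in $\cF$.

(b) By generic freeness and Noetherian induction, $\Max R$ is a finite union of locally closed affine subvarieties over which the cohomology modules of the restriction of $P$ are projective. Over each of them, cohomology commutes with taking fibers. The assertion follows from (a), applied to $H^0$ and $H^{-1}$.
\end{proof}

\section{Compatible families}

Let $(R,\L)$ be a Noetherian algebra which is projective over $R$. For $\p\in\Spec R$, we write $P(\p)=\kappa(\p)\otimes^{\mathbf L}_RP\in\per\L(\p)$ for a perfect complex $P$ over $\L$ or $\L_\p$.

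A \emph{preaisle} is a subcategory which is closed under extensions, direct summands and the shift $[1]$. Preaisles of $\per\L$ correspond to compactly generated $t$-structures on the unbounded derived category \cite{SP}. We denote by $\langle\mathcal X\rangle$ the smallest preaisle containing $\mathcal X$. For a preaisle $\cU$ of $\per\L$, let
\[\cU(\p)=\langle P(\p)\mid P\in\cU\rangle.\]
The following is the direct translation of the definition for torsion classes in \cite{IK}.

\begin{dfn}\label{dfn-compatible}
For prime ideals $\p\supseteq\q$ and a preaisle $\cV$ of $\per\L(\p)$, let
\[{\rm r}_{\p,\q}(\cV)=\langle P(\q)\mid P\in\per\L_\p,\ P(\p)\in\cV\rangle.\]
A family $(\cV^\p)_\p$ of preaisles $\cV^\p\subseteq\per\L(\p)$ is \emph{compatible} if ${\rm r}_{\p,\q}(\cV^\p)\supseteq\cV^\q$ for all $\p\supseteq\q$.
\end{dfn}

Clearly $(\cU(\p))_\p$ is compatible for every $\cU$. In the rest of this section, let $\g=\mathfrak{sl}_2$ with standard basis $e,h,f$, and let
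\[A=A_\g,\qquad R=\bC[t],\qquad\L=R\otimes A.\]
The ring $\L$ has finite global dimension, so finitely generated $\L$-modules are perfect.

\begin{thm}\label{thm-compatible}
There is a compatible family for $(R,\L)$ which is not of the form $(\cU(\p))_\p$ for any preaisle $\cU$ of $\per\L$.
\end{thm}

Let $M=\bigoplus_{i\ge0}Rf^iv$ be the Verma module over $R\otimes U$ with $ev=0$ and $hv=tv$. Its Rees module $\bigoplus_n\big(\bigoplus_{i\le n}Rf^iv\big)z^n$ is finitely generated over $R\otimes B$ and free over $R$. Let $E\in\mod\L$ be the module obtained from it by Lemma \ref{lem-family}.

For $n\ge0$, let $\p_n=(t-n)$ and $S_n=\Theta(\iota L(n))$. By Lemma \ref{lem-excision}, $S_n$ is an $A$-module with $\End_A(S_n)=\bC$ and $\Ext^1_A(S_n,S_n)=0$. We regard it as a $\L$-module annihilated by $\p_n$. By adjunction,
\begin{equation}\label{eq-verma}
\Hom_A(E/\p_n^lE,S_n)\simeq\Hom_U(M/\p_n^lM,L(n))\simeq\bC\qquad(l\ge1).
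\end{equation}
Indeed, $M/\p_n^lM$ is generated over $U$ by $v$, and $v$ must be sent to the highest weight line of $L(n)$. Take a non-zero morphism $u:E\to S_n$ of $\L$-modules and a triangle
\[N_n\to E\xrightarrow{\ u\ }S_n\to N_n[1]\]
in $\per\L$.

\begin{lem}\label{lem-modification}
We have $\Hom(N_n(\p_n),S_n[j])=0$ for all $j\le0$.
\end{lem}
\begin{proof}
Write $S=S_n$ and $\p=\p_n$. By adjunction, the space in question is $\Hom_\L(N_n,S[j])$. By \eqref{eq-verma}, $u$ induces an isomorphism $\End_\L(S)\to\Hom_\L(E,S)$. So by the long exact sequence, it suffices to show that
\[\Ext^1_\L(S,S)\to\Ext^1_\L(E,S)\]
is injective.

A self-extension of $S$ over $\L$ splits over $A$, and the action of $t-n$ on it is given by an element of $\End_A(S)=\bC$. Hence $\Ext^1_\L(S,S)$ is spanned by the class of $(R/\p^2)\otimes S$. If this class were sent to zero, then $u$ would lift to a morphism of $\L$-modules
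\[E\to(R/\p^2)\otimes S,\qquad x\mapsto1\otimes u(x)+(t-n)\otimes u'(x).\]
Here $u'$ is $A$-linear, vanishes on $\p^2E$, and satisfies $u'((t-n)x)=u(x)$. Thus $u'$ does not vanish on $\p E$, whereas $u$ does. So $u$ and $u'$ are linearly independent in $\Hom_A(E/\p^2E,S)$, contradicting \eqref{eq-verma}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-compatible}]
Define
\[\cV^\p=\begin{cases}\langle N_n(\p_n)\rangle&\text{if $\p=\p_n$ for some $n\ge0$},\\ \langle E(\p)\rangle&\text{otherwise, including $\p=0$}.\end{cases}\]
Since $S_n$ is a torsion $R$-module, we have $N_n(0)\simeq E(0)$. Thus each $\cV^\p$ is generated by the fiber at $\p$ of a perfect complex whose generic fiber generates $\cV^0$. Hence the family is compatible.

Suppose that $\cV^\p=\cU(\p)$ for all $\p$. For $P,Q\in\per\L$, we have
\begin{equation}\label{eq-localize}
\Hom(P(0),Q(0))=\bC(t)\otimes_R\Hom(P,Q).
\end{equation}
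It follows that, for $P,Q\in\cU$, every extension of $P(0)$ by $Q(0)$ is the generic fiber of an extension of $P$ by $Q$. So the direct summands of the objects $P(0)$ with $P\in\cU$ form a preaisle, which must be $\cU(0)$. In particular, $E(0)$ is a direct summand of $P(0)$ for some $P\in\cU$.

By \eqref{eq-localize}, there are morphisms $E\to P\to E$ whose composite is multiplication by a non-zero $r\in R$. Choose $n\ge0$ with $r(n)\ne0$. Then $E(\p_n)$ is a direct summand of $P(\p_n)$, so it belongs to $\langle N_n(\p_n)\rangle$. By Lemma \ref{lem-modification}, no object of this preaisle has a non-zero morphism to $S_n$. This contradicts \eqref{eq-verma}.
\end{proof}

\end{document}
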